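\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Shrinking Target Problem for Matrix Transformations of Tori:\\ an exact measure criterion beyond the expanding case}
\author{Claude}
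\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real $d\times d$ matrix $T$ acts on the torus by $x\mapsto Tx \bmod 1$. Li, Liao, Velani and Zorin stated a zero-one law and a counting formula for the orbits that hit a given sequence of targets. They assumed that $T$ is expanding and has a mixing absolutely continuous invariant measure of full support. We treat every real matrix that has no eigenvalue of modulus one and whose unstable subspace lies in no coordinate hyperplane. This covers all expanding matrices and almost all matrices of spectral radius larger than one. The torus splits into finitely many parts, and in each of them the shrinking target set is null or full according as a series converges or diverges. The series groups the targets into time windows of length $\log n$. No window of smaller order will do, even for a planar matrix satisfying all the hypotheses of Li, Liao, Velani and Zorin; in particular, their criterion needs correcting. We also prove counting formulae with essentially optimal error terms, show that the windows can be dropped for balls with a typical centre but not with every centre, and characterise the expanding matrices for which they can be dropped for all uniformly regular targets.
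\end{abstract}

\section{Introduction}

Consider a transformation $T$ of a probability space $(X,\mu)$ and a sequence $\{E_n\}$ of measurable subsets of $X$, the targets. Put
\[
W(T,\{E_n\}):=\limsup_{n\to\infty}T^{-n}E_n,\qquad R(x,N):=\#\{1\le n\le N: T^nx\in E_n\}.
\]
If $T$ preserves $\mu$ and $\sum\mu(E_n)<\infty$, then $W=W(T,\{E_n\})$ is null. The measure theoretic half of the shrinking target problem of Hill $\&$ Velani \cite{HV} concerns what happens otherwise.
\begin{itemize}
\item[\textbf{(Q1)}] For which sequences of targets does $W$ have full measure?
\item[\textbf{(Q2)}] How does $R(x,N)$ grow for a typical point $x$?
\end{itemize}

We study these questions for matrix transformations of tori. Identify $\T^d$ with $Q:=[0,1)^d$ and let $m$ be Lebesgue measure. A real matrix $T$ defines the map $x\mapsto Tx\bmod 1$ of $Q$, also denoted by $T$, and $T^n$ is always the $n$-th iterate of this map. In general the map is neither continuous, injective nor surjective, and it does not preserve $m$. We call $T$ \emph{expanding} if all its eigenvalues have modulus larger than $1$.

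The main measure theorem of Li, Liao, Velani $\&$ Zorin \cite[Theorem~2]{LLVZ} assumes that $T$ is expanding and has an absolutely continuous invariant probability measure (acim) $\mu$ that is mixing and has support $\T^d$. The targets are assumed to have property $(\mathbf B)$: the $(d-1)$-dimensional upper Minkowski contents of the boundaries $\partial E_n$ are bounded. The theorem asserts that, almost everywhere,
\begin{equation}\label{old}
R(x,N)=\Phi(N)+O\big(\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\varepsilon}\big),\qquad \Phi(N):=\sum_{n\le N}\mu(E_n),
\end{equation}
and hence that $W$ has full measure when $\sum\mu(E_n)=\infty$.

We remove the hypotheses on the invariant measure and replace expansion by a generic condition. It turns out that divergence of $\sum\mu(E_n)$ is not the right criterion, even under the hypotheses of \cite{LLVZ}. We find a criterion that is necessary and sufficient.

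\subsection{An exact criterion for hyperbolic matrices}

The \emph{unstable subspace} $U\subseteq\R^d$ of $T$ is the real invariant subspace belonging to the eigenvalues of modulus larger than $1$. Its translates are called \emph{leaves}.

\begin{definition}
A real matrix, possibly singular, is \emph{admissible} if it has no eigenvalue of modulus $1$ and $U$ is contained in none of the hyperplanes $\{x_i=0\}$.
\end{definition}

Expanding matrices are admissible. Among the matrices of spectral radius larger than $1$, the admissible ones form an open set of full measure. Indeed, if $0\ne U\subseteq\{x_i=0\}$, then the $i$-th rows of the matrix powers of orders $0,\dots,d-1$ are linearly dependent, and this is a proper algebraic condition.

For a Borel set $Y$, let $|Y|_*$ be the supremum, over all leaves, of the Lebesgue measure of $Y$ within the leaf. If $T$ is expanding then $|Y|_*=m(Y)$. We write $Y(\epsilon)$ for the open $\epsilon$-neighbourhood of $Y$. Boundaries and neighbourhoods are taken in $\R^d$.

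\begin{definition}
A sequence of Borel sets $E_n\subseteq Q$ has \emph{property $(\mathbf R)$} if there are $C,\alpha>0$ such that the following holds. For each $n$ and $\epsilon>0$ there is a Borel set $Y\subseteq Q$ with $|Y|_*\le C\epsilon^\alpha$ such that any two points of $Q\setminus Y$ at distance less than $\epsilon$ are both inside or both outside $E_n$.
\end{definition}

\begin{remark}
For admissible $T$, all sequences of rectangles with sides parallel to the axes, and of hyperboloids $\{\prod_i\|x_i-a_i\|\le\rho\}$, have property $(\mathbf R)$ with constants depending only on $T$. Take $Y=Q\cap(\partial E_n)(\epsilon)$ and restrict to lines parallel to a vector of $U$ with no zero coordinate. On such lines the functions $x_i-c_i$ and $\prod_i(x_i-c_i)$ are polynomials with fixed non-zero leading coefficients, so $\alpha=1/d$ works.

For expanding $T$, property $(\mathbf B)$ implies $(\mathbf R)$. Splitting a translation by $z$ into many equal steps gives $\|\one_{E_n}(\cdot+z)-\one_{E_n}\|_1\le C|z|$. Let $Y$ be the set of $x$ such that $\one_{E_n}\neq\one_{E_n}(x)$ on at least a fixed small proportion of the ball of radius $\epsilon$ about $x$. This set has the required separation property, and $m(Y)\le C\epsilon$ by Markov's inequality.
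\end{remark}

The following is our main result.

\begin{theorem}\label{main}
Let $T$ be an admissible matrix transformation of $\T^d$. There are a partition of $\T^d$ into sets $D_1,\dots,D_r$ of positive Lebesgue measure, probability measures $\mu_1,\dots,\mu_r$ and a permutation $\pi$ with $T_*\mu_i=\mu_{\pi(i)}$, such that the following holds for each $i$ and each sequence $\{E_n\}$ with property $(\mathbf R)$.
\begin{itemize}
\item[(i)] Let
\begin{equation}\label{series}
\Sigma_i:=\sum_{n=2}^\infty\frac1{\log n}\ \mu_i\Big(\bigcup_{n\le k\le n+\log n}T^{-k}E_k\Big).
\end{equation}
Then
\[
\frac{m(W\cap D_i)}{m(D_i)}=\mu_i(W)=
\begin{cases}0&\text{if }\ \Sigma_i<\infty,\\[1ex] 1&\text{if }\ \Sigma_i=\infty.\end{cases}
\]
\item[(ii)] Put $q_n:=\mu_{\pi^n(i)}(E_n)$ and
\[
\Phi_i(N):=\sum_{n\le N}q_n,\qquad \Theta_i(N):=2+\sum_{n\le N}q_n\log(e/q_n).
\]
For any $\varepsilon>0$ and $m$-almost all $x\in D_i$,
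\[
R(x,N)=\Phi_i(N)+O\big(\Theta_i(N)^{1/2}(\log\Theta_i(N))^{1/2+\varepsilon}\big).
\]
\end{itemize}
\end{theorem}

If $p$ is the order of $\pi$, then $\mu_i$ is the weak limit of the images under $T^{np}$ of normalised Lebesgue measure on $D_i$. It may be singular. Since $\Theta_i(N)=O(1+\Phi_i(N)\log N)$, we obtain the following.

\begin{corollary}
In the setting of Theorem~\ref{main}, the set $W$ is null in $D_i$ if $\sum q_n<\infty$ and is full in $D_i$ if $\sum q_n/\log n=\infty$. If $\Phi_i(N)\ge(\log N)^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $N$, then $R(x,N)\sim\Phi_i(N)$ for $m$-almost all $x\in D_i$.
\end{corollary}

\begin{remark}
Neither half of admissibility can be dropped if rectangles are to be allowed as targets. For $T(x,y)=(2x,x+y)$ and the constant target $\{\|x\|,\|y\|\le\rho\}$ with $\rho<1/4$, we have $m(W)=4\rho$. For $T(x,y)=(x/2,2y)$ and $E_n=[0,2^{-n}\rho)\times[0,1)$, we have $m(W)=\rho$. No finite partition accounts for all these values. Moreover, the partition in Theorem~\ref{main} may be non-trivial however large the eigenvalues are; see \S\ref{several}.
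\end{remark}

In the standard problem the targets are balls $B(a,\psi(n))$ of $\T^d$ in the maximum norm, with a fixed centre $a$ and positive radii $\psi(n)$. For typical centres the windows disappear.

\begin{theorem}\label{balls}
Let $T$ be admissible and $1\le i\le r$. For $\mu_i$-almost every $a$, the following holds for every positive function $\psi$, assumed non-increasing if $\pi(i)\ne i$. With $E_n=B(a,\psi(n))$, the set $W$ is null or full in $D_i$ according as $\Phi_i$ is bounded or unbounded. In the latter case, for any $\varepsilon>0$ and $m$-almost all $x\in D_i$,
\[
R(x,N)=\Phi_i(N)+O\big(\Phi_i(N)^{1/2}(\log\Phi_i(N))^{1/2+\varepsilon}\big).
\]
\end{theorem}

\subsection{Expanding matrices}

Say that $\{E_n\}$ has \emph{property $(\mathbf B^*)$} if there are $C>0$ and $0<\alpha\le1$ with
\[
m\big((\partial E_n)(\epsilon)\big)\le C\epsilon^\alpha\qquad(n\ge1,\ 0<\epsilon\le1).
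\]
The case $\alpha=1$ is the estimate actually used in \cite{LLVZ}, and it holds for all convex sets. Smaller values of $\alpha$ allow fractal boundaries.

\begin{theorem}\label{expanding}
Let $T$ be any real expanding matrix. Then each $\mu_i$ has a bounded density $h_i$. Put $X_i:=\{h_i>0\}$ and $\Psi_i(N):=3+\sum_{n\le N}m(E_n\cap X_{\pi^n(i)})$.
\begin{itemize}
\item[(i)] If $\{E_n\}$ has property $(\mathbf B^*)$, then for $m$-almost all $x\in D_i$,
\[
R(x,N)=\Phi_i(N)+O\Big(\sqrt{\Psi_i(N)\log\log\Psi_i(N)}\Big).
\]
\item[(ii)] The following are equivalent.
\begin{itemize}
\item[(a)] Each $h_i$ is essentially bounded away from zero on $X_i$.
\item[(b)] For each $i$ and each sequence with property $(\mathbf B^*)$ for which $\Phi_i$ is unbounded, $W$ is full in $D_i$.
\end{itemize}
\end{itemize}
\end{theorem}

Under (a) we have $\Psi_i\asymp1+\Phi_i$. Thus, whenever the zero-one law holds in the form (b), the error in \eqref{old} improves to $O(\sqrt{\Phi\log\log\Phi})$. The law of the iterated logarithm for binary digits shows that this order is optimal.

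\begin{remark}
Property $(\mathbf B)$ alone does not suffice for Theorem~\ref{expanding}, or for \eqref{old}. Let $T$ be multiplication by $2$ on $\T^2$. For $j\ge3$ let $F_j$ be a square of side $\rho_j=j^{-1/2}/\log j$. On disjoint blocks of times put $E_{N_j-k}=T^{-k}F_j$ for $0\le k\le\log_2(1/\rho_j)$. All the perimeters are at most $4$ and $\sum m(E_n)=\infty$, but $W=\limsup T^{-N_j}F_j$ is null.
\end{remark}

\subsection{Sharpness}

\begin{theorem}\label{sharp}
The matrix
\[
T=\begin{pmatrix}1/2&65/128\\64&0\end{pmatrix},
\]
with eigenvalues $(1\pm\sqrt{521})/4$, has $r=1$. The measure $\mu=\mu_1$ is mixing and equivalent to $m$. Moreover, the following hold with targets that are ellipses or empty.
\begin{itemize}
\item[(i)] For every non-decreasing function $\omega\ge1$ with $\omega(n)=o(\log n)$, there are targets with $\sum\mu(E_n)/\omega(n)=\infty$ and $m(W)=0$.
\item[(ii)] There are targets with $\Theta_1(N)\to\infty$ for which, almost everywhere,
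\[
\limsup_{N\to\infty}\frac{|R(x,N)-\Phi_1(N)|}{(\Theta_1(N)\log\Theta_1(N))^{1/2}}>0.
\]
\end{itemize}
\end{theorem}

So $\log n$ in \eqref{series} cannot be replaced by a function of smaller order, and the exponent $1/2$ of the logarithm in Theorem~\ref{main}(ii) cannot be lowered.

With $\omega=1$, part (i) contradicts Theorems~2 and~3 of \cite{LLVZ}, even for convex targets. The step that fails is \cite[Proposition~1(iv)]{LLVZ}. It bounds the correlation of $E$ and $T^{-n}F$ by an exponentially small multiple of $\mu(F)$, whereas the transfer operator only gives a multiple of $m(F)$. The two are comparable when the density is bounded below, and in this example it is not.

The restriction to typical centres in Theorem~\ref{balls} is also necessary.

\begin{theorem}\label{centre}
There are an admissible $10\times10$ matrix $T$, a point $a\in\T^{10}$ and a non-increasing function $\psi$ tending to zero such that, for $E_n=B(a,\psi(n))$, some $\Phi_i$ is unbounded and yet $m(W)=0$.
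\end{theorem}

\subsection{Connection to other works}

Borel--Cantelli lemmas for smooth hyperbolic and partially hyperbolic systems were proved by Chernov $\&$ Kleinbock \cite{CK} and Dolgopyat \cite{Do}. The device of defeating the divergence criterion by repeating one event over a block of times appears in \cite{CK}. Sufficient conditions involving a logarithmic margin, or a hypothesis on short returns, are known for abstract systems with exponential decay of correlations; see Haydn, Nicol, Persson $\&$ Vaienti \cite{HNPV}. For the dimension theory, which we do not touch, see the survey \cite{HHL}.

For piecewise expanding maps, error terms of iterated logarithm type follow from the invariance principles of Haydn, Nicol, T\"or\"ok $\&$ Vaienti \cite{HNTV} and of Dolgopyat $\&$ Hafouta \cite{DH}. The latter is the closest result to Theorem~\ref{expanding}(i). It is more precise where it applies, but it assumes a covering condition that forces $r=1$ and a density bounded below. The point of Theorem~\ref{expanding} is that neither is assumed.

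Exponential mixing for classes of piecewise hyperbolic maps is due to Chernov \cite{Ch}, Demers $\&$ Liverani \cite{DL} and Baladi $\&$ Gou\"ezel \cite{BG}, among others. These works assume injectivity, or an inequality between hyperbolicity and complexity, so we prove what we need directly. Our norms are modelled on those of \cite{DL}, but are placed on observables and use unstable leaves. The polynomial complexity bound is an observation of Buzzi \cite{Bu}. We also use Rio's form of Garsia's maximal inequality \cite[Chapter~3]{Rio}, Collet's treatment of short returns \cite{Co}, and the function spaces of Saussol \cite{Sa}.

\section{Establishing mixing for admissible matrices}

Throughout, $C>0$ and $0<\theta<1$ depend only on $T$ and on the constants in $(\mathbf R)$ or $(\mathbf B^*)$. They may change from line to line, and subscripts indicate any further dependence.

Let $A$ be the linear map of $\R^d$ given by the matrix. Write $\R^d=U\oplus S$, where $S$ is the stable subspace, and put $u:=\dim U$ and $J:=|\det(A|_U)|$. Then $\|(A|_U)^{-n}\|+\|(A|_S)^n\|\le C\theta^n$.

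\subsection{Cylinders and plaques}

The $n$-th \emph{digit} of $x\in Q$ is $AT^{n-1}x-T^nx\in\Z^d$. It takes finitely many values. An \emph{$n$-cylinder} is a non-empty set of all points with prescribed first $n$ digits. It is a convex set defined by inequalities
\begin{equation}\label{cyl}
0\le(A^jx-c_j)_i<1\qquad(0\le j\le n,\ 1\le i\le d).
\end{equation}
Since $A^jU=U$ and $T$ is admissible, none of the forms $(A^jx)_i$ is constant on a leaf.

While two orbits have the same digits, their difference is bounded and evolves under $A$. Considering its components in $U$ and $S$ gives
\begin{equation}\label{shadow}
|T^jx-T^jx'|\le C\theta^l
\end{equation}
in each of two cases: when $l\le j$ and the digits of $x,x'$ agree in positions $j-l+1,\dots,j+l$; and when $x-x'\in U$ and the first $j+l$ digits agree.

\begin{lemma}\label{complexity}
For each $n\ge1$ there is $\epsilon_n>0$ such that a set of diameter at most $\epsilon_n$ meets at most $Cn^d$ of the $n$-cylinders.
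\end{lemma}

\begin{proof}
Fix $z$. Near $z$, membership of $x$ in a cylinder is determined by the signs of the $d(n+1)$ forms $(A^j(x-z))_i$. There are at most $Cn^d$ sign patterns and the cylinders are disjoint. So at most $Cn^d$ cylinders have $z$ in their closure. There are finitely many cylinders, so compactness gives $\epsilon_n$.
\end{proof}

A \emph{plaque} is a convex subset $P$ of $Q$ that lies in a leaf and has non-empty interior there. Let $\vol P$ be its $u$-dimensional volume and $\per P$ the $(u-1)$-dimensional measure of its boundary in the leaf. If $u=1$ then $\per P=2$. We use the following standard facts on convex bodies. Perimeter is monotone under inclusion. The part of $P$ in a slab of width $\epsilon$, or within $\epsilon$ of its boundary, has volume at most $\epsilon\per P$. In particular $\vol P\le C\per P$. Finally, $(\vol P)^{1-1/u}\le C\per P$.

Let $\cP_n(P)$ be the family of those sets $T^n(P\cap Z)$, indexed by the $n$-cylinders $Z$, that are plaques. For bounded Borel $F$,
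\begin{equation}\label{change}
\int_PF\circ T^n=J^{-n}\sum_{P'\in\cP_n(P)}\int_{P'}F .
\end{equation}

\begin{lemma}\label{growth}
For every plaque $P$ and $n\ge0$,
\[
J^{-n}\sum_{P'\in\cP_n(P)}\per P'\ \le\ C\theta^n\per P+C\vol P\ \le\ C\per P.
\]
\end{lemma}

\begin{proof}
Let $n\ge1$. Cut $P$ by a cubical grid of mesh $\epsilon_n/\sqrt u$ in its leaf. By averaging over translates of the grid, we may arrange that the pieces have total perimeter at most $\per P+C_n\vol P$. The cylinders cut each piece into at most $Cn^d$ convex subsets. Hence
\[
\sum_Z\per(P\cap Z)\le Cn^d\per P+C_n\vol P.
\]
The map $A^n$ multiplies perimeters by at most $J^n\|(A|_U)^{-n}\|$. So the left side in the lemma is at most $Cn^d\theta^n\per P+C_n\vol P$. Fix $n$ with $Cn^d\theta^n\le1/2$ and iterate, using $J^{-n}\sum\vol P'=\vol P$.
\end{proof}

Lebesgue measure is an integral of the volume measures on the sections of $Q$ by leaves, and these sections have bounded perimeter. For a plaque $P'$ we have
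\[
\vol(P'\cap Y)\le|Y|_*^{1/u}(\vol P')^{1-1/u}\le C|Y|_*^{1/u}\per P'.
\]
Therefore \eqref{change} and Lemma~\ref{growth} give, for all Borel $Y$ and all $n$,
\begin{equation}\label{small}
m(T^{-n}Y)\le C|Y|_*^{1/u}.
\end{equation}

Let $\cA$ be the algebra of bounded complex functions on $Q$ that are Borel functions of the digit sequence. For $F\in\cA$ write $F(P):=\int_PF$.

\begin{lemma}\label{holonomy}
If $F\in\cA$, $s\in S$ and both $P$ and $P+s$ are plaques, then
\[
|F(P+s)-F(P)|\le C\,|s|\,\sup|F|\,\per P.
\]
\end{lemma}

\begin{proof}
Let $x\in P$. If $\dist(T^nx,\partial Q)>|A^ns|$ for all $n\ge1$, then by induction $T^n(x+s)=T^nx+A^ns$, and the points $x$ and $x+s$ have the same digits. By admissibility, the points of a leaf within $|A^ns|$ of $\partial Q$ lie in $2d$ slabs of width $C\theta^n|s|$. By \eqref{change} and Lemma~\ref{growth}, the condition therefore fails at time $n$ on a subset of $P$ of volume at most $C\theta^n|s|\per P$. Sum over $n$.
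\end{proof}

Applying the lemma to $|F|$, we see that a function in $\cA$ that vanishes $m$-almost everywhere vanishes almost everywhere on \emph{every} leaf. From now on we identify such functions with zero. Then $\cA$ is a weak-$*$ closed subalgebra of $L^\infty(m)$, and by \eqref{change} the operator $KF:=F\circ T$ is well defined on it.

\subsection{Mixing of the digits}

\begin{proposition}\label{mixing}
There are a partition $D_1,\dots,D_r$ of $Q$ with $m(D_i)>0$ and $\one_{D_i}\in\cA$, a permutation $\pi$ with $K\one_{D_{\pi(i)}}=\one_{D_i}$, and linear functionals $\lambda_i$ on $\cA$, with the following property. Let $n,k\ge0$ and $F\in\cA$. Let $G$ be a Borel function that is constant on the intersection of any leaf with any $n$-cylinder. If $|F|,|G|\le1$, then
\begin{equation}\label{mix}
\Big|\int_{D_i}G\cdot F\circ T^{n+k}\,dm-\lambda_{\pi^{n+k}(i)}(F)\int_{D_i}G\,dm\Big|\le C\theta^k.
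\end{equation}
\end{proposition}

We use Hennion's theorem \cite{He,HH} in the following form. Let $K$ be a bounded operator on a Banach space, and let $|\cdot|_w$ be a continuous seminorm for which the unit ball is totally bounded. If $\|K^nF\|\le\frac12\|F\|+C|F|_w$ for some $n$ and all $F$, then the essential spectral radius of $K$ is less than $1$.

\begin{proof}
For $F\in\cA$ define
\[
|F|_w:=\sup\frac{|F(P)|}{\per P},\quad
\|F\|_U:=\sup\frac{|F(P)|}{(\vol P\per P)^{1/2}},\quad
\|F\|_S:=\sup\frac{|F(P+s)-F(P)|}{|s|^{1/2}\per P}.
\]
The suprema are over plaques $P$, and over non-zero $s\in S$ for which $P+s$ is a plaque. If $S=0$, put $\|F\|_S=0$. All three quantities are at most $C\|F\|_\infty$, the last by Lemma~\ref{holonomy}. Also $|F|_w\le C\|F\|_U$.

\medskip\noindent\emph{Step 1: norm estimates.} By \eqref{change} and Lemma~\ref{growth},
\begin{equation}\label{LY0}
|K^nF|_w\le C|F|_w .
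\end{equation}
If $\vol P\le\theta^n\per P$, then Lemma~\ref{growth} and the Cauchy--Schwarz inequality give
\[
|(K^nF)(P)|\le C\theta^{n/2}\|F\|_U(\vol P\per P)^{1/2}.
\]
Otherwise $\per P\le\theta^{-n/2}(\vol P\per P)^{1/2}$, and we use \eqref{LY0}. Thus
\begin{equation}\label{LY1}
\|K^nF\|_U\le C\theta^{n/2}\|F\|_U+C_n|F|_w .
\end{equation}

Now let $P$ and $P+s$ be plaques. For an $n$-cylinder $Z$ put $P_Z:=P\cap Z\cap(Z-s)$. Then $T^n(P_Z+s)=T^nP_Z+A^ns$ and $T^nP_Z\subseteq T^n(P\cap Z)$. By Lemma~\ref{growth}, the pairs $P_Z$, $P_Z+s$ together contribute at most $C|A^ns|^{1/2}\|F\|_S\per P$ to $|(K^nF)(P+s)-(K^nF)(P)|$.

Split $(P\cap Z)\setminus P_Z$ according to the first of the inequalities \eqref{cyl} that $x+s$ violates. This gives at most $2d(n+1)$ convex sets, each in a slab of width $C_n|s|$ in the leaf. Their images under $T^n$ have volume at most $C_n|s|\per P$ and perimeter at most $C_n\per P$. The same applies to $((P+s)\cap Z)\setminus(P_Z+s)$. Estimating the integrals over these sets by $\|F\|_U$, we obtain
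\begin{equation}\label{LY2}
\|K^nF\|_S\le C\theta^{n/2}\|F\|_S+C_n\|F\|_U .
\end{equation}
Fix $n$ with $C\theta^{n/2}\le1/4$ in \eqref{LY1} and \eqref{LY2}, and then fix $b>0$ with $bC_n\le1/4$. The norm $\|F\|:=\|F\|_U+b\|F\|_S$ satisfies $\|K^nF\|\le\frac12\|F\|+C|F|_w$. Let $\cB$ be the completion of $\cA$ in this norm. By \eqref{LY0}--\eqref{LY2}, $K$ extends to $\cB$ and its powers are uniformly bounded.

\medskip\noindent\emph{Step 2: compactness.} Fix a dyadic grid in $U$ and transfer it to the leaves by translations in $S$. Up to a null set, a plaque $P$ is the union of the maximal closed dyadic cubes in its interior. Those of side $2^{-l}$ lie within $C2^{-l}$ of its boundary, so there are at most $C2^{l(u-1)}\per P$ of them. Hence the cubes with $l>j$ contribute at most $C2^{-j/2}\|F\|_U\per P$ to $F(P)$.

Given $\delta>0$, there is a finite family of plaques $P_1,\dots,P_M$, independent of $P$, such that each cube with $l\le j$ is a translate of one of them by a vector of $S$ of length at most $\delta$. Therefore
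\[
|F|_w\le C2^{-j/2}\|F\|_U+C_j\delta^{1/2}\|F\|_S+C_j\max_a|F(P_a)|.
\]
Taking $j$ large and then $\delta$ small shows that the unit ball of $\cB$ is totally bounded for $|\cdot|_w$. Hennion's theorem and the boundedness of the powers of $K$ now give
\begin{equation}\label{spec}
\|K^n-K^n\Pi\|\le C\theta^n,\qquad \Pi=\sum_\zeta\Pi_\zeta,\qquad \Pi_\zeta=\lim_{N\to\infty}\frac1N\sum_{n<N}\zeta^{-n}K^n.
\end{equation}
Here $\zeta$ runs over the finitely many eigenvalues of modulus $1$, and $\Pi_\zeta$ projects onto the corresponding finite-dimensional eigenspace.

\medskip\noindent\emph{Step 3: the partition.} Suppose that $F_n\in\cA$ are uniformly bounded and converge in $\cB$. Pass to a subsequence with a weak-$*$ limit $F\in\cA$. If the closure of $P$ lies in the interior of $Q$, averaging over small stable translates of $P$ and using Lemma~\ref{holonomy} gives $F_n(P)\to F(P)$. By exhaustion this holds for all plaques. Our norms are suprema over plaques and $(F_n)$ is Cauchy, so $F_n\to F$ in $\cB$.

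It follows that $\Pi_\zeta\cA\subseteq\cA$. Since $\cA$ is dense and $\cE:=\Pi\cB$ is finite-dimensional, $\cE\subseteq\cA$. Thus $\cE$ is the span of the functions in $\cA$ that are eigenfunctions of $K$ with eigenvalue of modulus $1$. As $K$ is multiplicative, $\cE$ is an algebra. It contains $1$ and is closed under conjugation, so it is spanned by the indicators of a finite partition $D_1,\dots,D_r$. The restriction of $K$ to $\cE$ is an algebra automorphism and so permutes these indicators. This defines $\pi$. Let $p$ be its order.

For $F\in\cA$, the functions $K^{np}(F\one_{D_j})$ vanish off $D_j$ and converge to $\Pi(F\one_{D_j})$. Hence $\Pi(F\one_{D_j})=\lambda_j(F)\one_{D_j}$ for a linear functional $\lambda_j$. Applying \eqref{spec} to $F\one_{D_{\pi^k(j)}}$ with $|F|\le1$, we get for every plaque $P'$
\[
\Big|\int_{P'\cap D_j}F\circ T^k-\lambda_{\pi^k(j)}(F)\vol(P'\cap D_j)\Big|\le C\theta^k\per P'.
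\]
Let $P$ be a section of $Q$ by a leaf. Apply this with $j=\pi^n(i)$ to each $P'\in\cP_n(P)$, multiply by $J^{-n}$ and by the corresponding value of $G$, and sum using Lemma~\ref{growth}. Integrating over the leaves gives \eqref{mix}.
\end{proof}

\subsection{The measures $\mu_i$ and mixing of the targets}

Let $\bP_i$ be normalised Lebesgue measure on $D_i$. Let $\varphi$ be Lipschitz and let $l$ be a multiple of $p$. By \eqref{shadow}, $\varphi\circ T^l$ is uniformly within $C_\varphi\theta^l$ of a function $F_l$ of the first $2l$ digits. So \eqref{mix} gives
\[
\int\varphi\circ T^n\,d\bP_i=\lambda_{\pi^n(i)}(F_l)+O_\varphi(\theta^l+\theta^{n-l})\qquad(n\ge l).
\]
Hence, as $n\to\infty$ with $\pi^n(i)=j$, the measures $T^n_*\bP_i$ converge weakly to a probability measure $\mu_j$ on $\overline Q$ that depends only on $j$.

For compact $Y$ we have $|Y(\epsilon)|_*\to|Y|_*$ as $\epsilon\to0$, by compactness of the set of leaves that meet $\overline{Y(1)}$. Thus \eqref{small} passes to the limit for compact sets. By inner regularity,
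\begin{equation}\label{smallmu}
\mu_j(Y)\le C|Y|_*^{1/u}
\end{equation}
for all Borel $Y$. In particular $\partial Q$ and the boundaries of all cylinders are $\mu_j$-null. Weak convergence now shows that $T_*\mu_j=\mu_{\pi(j)}$, and that $\int F\,d\mu_j=\lambda_j(F)$ whenever $F$ depends on finitely many digits.

\begin{proposition}\label{targets}
Let $\{E_n\}$ have property $(\mathbf R)$ and put $H_n:=T^{-n}E_n$.
\begin{itemize}
\item[(i)] If $\xi$ is a function of the $\one_{H_j}$ with $j\le n$, if $\eta$ is a function of finitely many $\one_{H_j}$ with $j\ge n+k$, and if $|\xi|,|\eta|\le1$, then $|\Cov_{\bP_i}(\xi,\eta)|\le C\theta^k$.
\item[(ii)] If $H$ belongs to the $\sigma$-algebra generated by $\{H_j:j\ge k\}$, then $|\bP_i(H)-\mu_i(H)|\le C\theta^k$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply $(\mathbf R)$ to $E_j$, with $\epsilon$ twice the right side of \eqref{shadow}. The resulting set $T^{-j}Y$ has measure at most $C\theta^l$ for both $\bP_i$ and $\mu_i$, by \eqref{small} and \eqref{smallmu}. Off this set, $\one_{H_j}$ is determined by the leaf and the first $j+l$ digits. If $l\le j$, it is also determined there by the digits in positions $j-l+1,\dots,j+l$.

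Put $n':=n+\lfloor k/3\rfloor$ and $n'':=n+\lceil2k/3\rceil$. For $j\le n$ use the first description with $l=n'-j$. For $j\ge n+k$ use the second with $l=j-n''$. The exceptional sets have total measure at most $C\theta^{k/3}$. Off them, $\xi$ agrees with a function $G$ as in Proposition~\ref{mixing}, with $n'$ in place of $n$, and $\eta$ agrees with $F\circ T^{n''}$ for a function $F$ of finitely many digits. So (i) follows from \eqref{mix}.

For (ii), take $n=0$ and $G=1$, and use $\lambda_{\pi^{n''}(i)}(F)=\int F\circ T^{n''}d\mu_i$. This proves the bound on the algebra generated by the $H_j$ with $j\ge k$. It extends to the $\sigma$-algebra by the monotone class theorem.
\end{proof}

\section{Establishing Theorems \ref{main} and \ref{balls}}

Fix $i$. Write $\bP=\bP_i$ and let $\bE$ be the corresponding expectation.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Proposition~\ref{targets}(ii) gives $\bP(W)=\mu_i(W)$. Put
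\[
n_1:=2,\qquad n_{j+1}:=n_j+\lceil\tfrac13\log n_j\rceil,\qquad B_j:=\bigcup_{n_j\le k<n_{j+1}}H_k .
\]
Then $W=\limsup B_j$. For large $j$ and $n_j\le n<n_{j+1}$, the $n$-th union in \eqref{series} contains $B_{j+1}$ and lies in $B_j\cup\dots\cup B_{j+4}$. The sum of $1/\log n$ over these $n$ is comparable to $1$. So $\Sigma_i$ converges if and only if $\sum\mu_i(B_j)$ does. By Proposition~\ref{targets}(ii), this happens if and only if $\sum\bP(B_j)$ converges, and in that case $\bP(W)=0$.

Suppose that the sums diverge. If $j'\ge j+q$, then the times defining $B_j$ and $B_{j'}$ are separated by at least $\frac{q-1}3\log(j'-q+1)$. For a large fixed $q$, Proposition~\ref{targets}(i) bounds the covariance of these events by $C(j'-q+1)^{-3}$. This is summable over all such pairs. Hence $Z_N:=\sum_{j\le N}\one_{B_j}$ has variance at most $2q\,\bE Z_N+C$. By Chebyshev's inequality $Z_N/\bE Z_N\to1$ in probability. Since $Z_N$ is non-decreasing, $Z_N\to\infty$ almost surely.
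\end{proof}

For the rest of this section, $\theta$ is the constant of Proposition~\ref{targets}.

\begin{lemma}\label{count}
For $j\le n$ put
\[
c(j,n):=\min\big\{\mu_i(H_j\cap H_n)+\mu_i(H_j)\mu_i(H_n),\ \theta^{n-j}\big\}.
\]
Let $V\ge2$ be non-decreasing, with $\sum_{j\le n\le N}c(j,n)=O(V(N))$. Then, for any $\varepsilon>0$, $\bP$-almost surely
\[
R(x,N)=\Phi_i(N)+O\big(V(N)^{1/2}(\log V(N))^{1/2+\varepsilon}\big).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{targets}(ii), replacing $\mu_i$ by $\bP$ changes $\Phi_i(N)$ by $O(1)$. It changes $c(j,n)$ by at most $C\min\{\theta^j,\theta^{n-j}\}$, which is summable over all pairs. So we make this replacement. Put
\[
f_n:=\one_{H_n}-\bP(H_n),\quad S_n:=f_1+\dots+f_n,\quad M_n:=\max\{0,S_1,\dots,S_n\},\quad \xi_n:=M_n-M_{n-1}.
\]
Then $0\le\xi_n\le|f_n|$ and $M_n^2-M_{n-1}^2\le2\xi_nS_n$. Summation by parts gives $M_N^2\le2M_NS_N-2\sum_{n\le N}M_{n-1}f_n$. Since $2M_NS_N\le\frac12M_N^2+2S_N^2$,
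\[
M_N^2\le4S_N^2-4\sum_{j<n\le N}\xi_jf_n .
\]
Both $|\bE f_jf_n|$ and $|\bE\xi_jf_n|$ are at most $\bE|f_jf_n|\le\bP(H_j\cap H_n)+3\bP(H_j)\bP(H_n)$. Both are also at most $C\theta^{n-j}$, by Proposition~\ref{targets}(i). So $\bE M_N^2=O(V(N))$. The same argument applies to $-f_n$, whence
\[
\bE\max_{n\le N}S_n^2=O(V(N)).
\]
Thus the probability that $|S_n|>2^{l/2}l^{1/2+\varepsilon}$ for some $n$ with $V(n)\le2^l$ is $O(l^{-1-2\varepsilon})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We have $\sum_{j\le n}c(j,n)\le\sum_{k\ge0}\min\{2q_n,\theta^k\}\le Cq_n\log(e/q_n)$. Apply Lemma~\ref{count} with $V=\Theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balls}]
Put $\nu:=\mu_1+\dots+\mu_r$, and let $\|\cdot\|$ denote the maximum norm distance to $\Z^d$. We first show that
\begin{equation}\label{returns}
\nu\{x:\|T^kx-x\|<\rho\}\le C\rho\qquad(k\ge1,\ \rho>0).
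\end{equation}
Let $P$ be a plaque and $P'=T^k(P\cap Z)\in\cP_k(P)$. On $P\cap Z$, the vector $T^kx-x$ is an affine function of $y=T^kx\in P'$, with linear part $I-(A|_U)^{-k}$. The inverses of these linear maps are bounded uniformly in $k$. So the relevant points $y$ lie in at most $3^d$ sets of diameter $C\rho$, and they occupy volume at most $C\rho\per P'$. By Lemma~\ref{growth}, the set in \eqref{returns} meets $P$ in volume at most $C\rho\per P$. By the same lemma, its $T^n_*m$-measure is at most $C\rho$ for every $n$. The set is open once cylinder boundaries are removed, so \eqref{returns} follows by weak convergence.

Let $Y_l$ be the set of $x$ with $\|T^kx-x\|<2^{2-l}$ for some $1\le k\le l^2$. Then $\nu(Y_l)\le Cl^22^{-l}$. By the weak type inequality for the centred maximal function of $\nu$ \cite[Chapter~2]{Ma}, the centres $a$ for which
\[
\nu(B(a,\rho)\cap Y_l)>l^{-2}\nu(B(a,\rho))\quad\text{for some }0<\rho<1/4
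\]
have measure at most $Cl^42^{-l}$. So for $\nu$-almost every $a$ this happens for only finitely many $l$. By differentiation of measures, $\mu_i$-almost every $a$ also satisfies $\nu(B(a,\rho))\le C_a\mu_i(B(a,\rho))$ for all $\rho$, and $\nu(B(a,\rho))\ge\rho^{d+1}$ for small $\rho$. Fix $a$ with these three properties.

Let $B=B(a,\rho)$, where $2^{-l-1}<\rho\le2^{-l}$ and $l$ is large. For $1\le k\le l^2$ we have $B\cap T^{-k}B\subseteq B\cap Y_l$. Also $\nu(B)\le C\rho$ by \eqref{smallmu}, and $\theta^{l^2}\le\nu(B)$. Therefore
\begin{equation}\label{ballsum}
\sum_{k\ge0}\min\big\{\nu(B\cap T^{-k}B)+\nu(B)^2,\ \theta^k\big\}\le C_a\,\nu(B).
\end{equation}
After increasing $C_a$, this holds for every $\rho>0$.

Bound $c(j,n)$ by the term $k=n-j$ of \eqref{ballsum} for the larger of the balls $E_j$ and $E_n$. Each index is used at most twice for each $k$, so
\[
\sum_{j\le n\le N}c(j,n)\le C_a\sum_{n\le N}\mu_i(E_n).
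\]
If $\pi(i)=i$, the last sum is $\Phi_i(N)$. If $\psi$ is non-increasing, it is at most $p+p\,\Phi_i(N)$, by comparison with the terms for which $p$ divides $n$. Apply Lemma~\ref{count} with $V=2+\Phi_i$.
\end{proof}

\section{Establishing Theorem \ref{expanding}}

In this section $T$ is expanding. So there is only one leaf, $J=|\det A|$, and $\cA=L^\infty(m)$.

\subsection{The transfer operator}\label{transfer}

Let $Lg(y):=J^{-1}\sum_{Tx=y}g(x)$. For real $g\in L^1(\R^d)$ vanishing off $Q$, put
\[
|g|_\alpha:=\sup_{0<\epsilon\le\epsilon_0}\epsilon^{-\alpha}\int_{\R^d}\osc(g,B_\epsilon(x))\,dx,\qquad\|g\|_{V_\alpha}:=\|g\|_1+|g|_\alpha .
\]
Here $\osc$ is the essential oscillation and $B_\epsilon(x)$ is a Euclidean ball. We use the following facts from \cite[Section~3]{Sa}. The space $V_\alpha$ of functions of finite norm is a Banach space, multiplication is continuous on it, and it embeds continuously in $L^\infty$. Its closed unit ball is compact in $L^1$. Different values of $\epsilon_0$ give equivalent norms. Note that $L$ is bounded on $V_\alpha$, and that $(\mathbf B^*)$ gives $\sup_n\|\one_{E_n}\|_{V_\alpha}<\infty$.

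\begin{lemma}\label{gap}
Each $\mu_i$ has a density $h_i\in V_\alpha$ that vanishes off $D_i$. For $g\in V_\alpha$,
\begin{equation}\label{gapeq}
\Big\|L^ng-\sum_i\Big(\int_{D_i}g\Big)h_{\pi^n(i)}\Big\|_{V_\alpha}\le C\theta^n\|g\|_{V_\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ with $\sigma:=\|A^{-n}\|\le1/2$, and take $\epsilon_0\le\epsilon_n/2$. For $\epsilon\le\epsilon_0$, a change of variables gives
\[
\int\osc(L^ng,B_\epsilon(y))\,dy\le\sum_Z\int\osc(g\one_Z,B_{\sigma\epsilon}(x))\,dx,
\]
where $Z$ runs over the $n$-cylinders. If $\dist(x,\partial Z)\ge\sigma\epsilon$, the integrand is $\one_Z(x)\osc(g,B_{\sigma\epsilon}(x))$. Otherwise it is at most twice the average of $|g(z)|+\osc(g,B_{\epsilon_0}(z))$ over $z\in B_{\epsilon_0/2}(x)$.

The ball $B_{\epsilon_0}(z)$ meets at most $Cn^d$ cylinders, each with at most $2d(n+1)$ facets. So the average over $x\in B_{\epsilon_0/2}(z)$ of the number of $Z$ with $\dist(x,\partial Z)<\sigma\epsilon$ is at most $Cn^{d+1}\sigma\epsilon/\epsilon_0$. By Fubini's theorem,
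\[
|L^ng|_\alpha\le(\sigma^\alpha+Cn^{d+1}\sigma)|g|_\alpha+C_n\|g\|_1,
\]
with $C$ depending only on $d$. Choose $n$ so that the bracket is at most $1/2$, and iterate. For all $k$ we obtain
\begin{equation}\label{LYV}
\|L^kg\|_{V_\alpha}\le C\theta^k\|g\|_{V_\alpha}+C\|g\|_1 .
\end{equation}

By \eqref{mix}, $L^{kp}\one_{D_i}/m(D_i)$ converges in $L^1$. The limit $h_i$ vanishes off $D_i$ and is the density of both $\lambda_i$ and $\mu_i$. In particular $Lh_i=h_{\pi(i)}$. Replacing $g$ by its averages on $\lfloor n/2\rfloor$-cylinders costs at most $C\theta^n\|g\|_{V_\alpha}$ in $L^1$. So \eqref{mix} gives \eqref{gapeq} with the $L^1$ norm on the left.

By \eqref{LYV} and compactness, $\sum_i(\int_{D_i}g)h_i\in V_\alpha$ for every $g\in V_\alpha$. Since $V_\alpha$ is dense in $L^1(Q)$, each $h_i$ lies in $V_\alpha$. Finally, apply \eqref{LYV} with $k=\lceil n/2\rceil$ to the difference in \eqref{gapeq} at time $\lfloor n/2\rfloor$.
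\end{proof}

For small $\epsilon$, the integral in $x$ of the essential infimum of $h_i$ on $B_\epsilon(x)$ is at least $1-\epsilon^\alpha|h_i|_\alpha>0$. So there are $c>0$ and open balls $G_i$ with $h_i\ge c$ almost everywhere on $G_i$.

\subsection{Proof of part (i)}

Fix $i$ and integers $0\le a<b$. Put $h^{(n)}:=h_{\pi^n(i)}$ and $e_n:=m(E_n\cap X_{\pi^n(i)})$, so that $q_n\le Ce_n$. Let $S_{a,b}:=\sum_{a<n\le b}(\one_{H_n}-q_n)$. For small real $t$ put $\tau:=e^t-1$, and define probability densities by
\[
g_{a+1}:=h^{(a+1)},\qquad c_n:=\int_{E_n}g_n,\qquad g_{n+1}:=\frac{L((1+\tau\one_{E_n})g_n)}{1+\tau c_n}.
\]
Then $g_n$ vanishes off $X_{\pi^n(i)}$, and
\[
\int\exp\Big(t\sum_{a<n\le b}\one_{H_n}\Big)d\mu_i=\prod_{a<n\le b}(1+\tau c_n).
\]
We have $g_{n+1}=L(g_n+v_n)$, where $v_n:=\tau(\one_{E_n}-c_n)g_n/(1+\tau c_n)$. The function $v_n$ has integral zero and vanishes off $D_{\pi^n(i)}$. So Lemma~\ref{gap} gives
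\[
\|g_n-h^{(n)}\|_{V_\alpha}\le\sum_{a<j<n}\|L^{n-j}v_j\|_{V_\alpha}\le C|t|\max_{a<j<n}\|g_j\|_{V_\alpha}.
\]
By induction, there is $t_0>0$ such that $\|g_n-h^{(n)}\|_{V_\alpha}\le C|t|$ for all $n$ when $|t|\le t_0$. Hence $|c_n-q_n|\le C|t|e_n$ and $\log(1+\tau c_n)\le tq_n+Ct^2e_n$. Therefore $\int e^{tS_{a,b}}d\mu_i\le\exp(Ct^2\sum_{a<n\le b}e_n)$. Markov's inequality now yields, for all $y>0$,
\begin{equation}\label{bern}
\mu_i\Big\{|S_{a,b}|>C\Big(y\sum_{a<n\le b}e_n\Big)^{1/2}+Cy\Big\}\le2e^{-y}.
\end{equation}

We may assume that $\sum e_n=\infty$, since otherwise $R$ and $\Phi_i$ are bounded. For $v\ge0$ let $N(v)$ be the largest $N\ge0$ with $\sum_{n\le N}e_n\le v$. Given $k\ge2$, consider the intervals
\[
\big(N((l-1)2^j),\,N(l2^j)\big],\qquad0\le j\le k,\quad1\le l\le2^{k-j}.
\]
On such an interval the $e_n$ sum to at most $2^j+1$. Apply \eqref{bern} to it with $y=k-j+2\log k$. The exceptional sets have total measure at most $Ck^{-2}$.

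For an integer $v\le2^k$, the interval $(N(0),N(v)]$ is a union of these intervals, at most one for each $j$. Also $S_{0,N(0)}=0$ almost everywhere. So, off the exceptional sets,
\[
|S_{0,N(v)}|\le C\sqrt{2^k\log k}+Ck^2 .
\]
Between $N(v-1)$ and $N(v)$, the function $R$ is monotone and $\Phi_i$ increases by at most $C$. So a bound of the same form holds for all $N\le N(2^k)$. The Borel--Cantelli lemma proves the counting formula for $\mu_i$-almost all $x$, that is, for $m$-almost all $x\in X_i$.

Since $L^{kp}\one_{D_i}\to m(D_i)h_i$ in $L^1$, almost every $x\in D_i$ has $T^{kp}x\in X_i$ for some $k$. Apply what we have proved to each of the sequences $\{E_{n+kp}\}_n$. Preimages of null sets are null, and discarding $kp$ terms changes $R$, $\Phi_i$ and $\Psi_i$ by at most $kp$. This proves (i). \hfill$\square$

\subsection{Proof of part (ii)}

Part (i) shows that (a) implies (b). Suppose now that (a) fails for $h_i$. Put $h:=\sum_jh_j$, so that $Lh=h$. Let $G:=\bigcup_jG_j$, and let $G'$ be the union of the concentric balls of half the radii. Apply \eqref{bern} to the constant target $G'$ for each of the measures $\mu_j$, and use $L^n1\le h+C\theta^n$ with $n=\lfloor l/2\rfloor$. This gives
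\begin{equation}\label{avoid}
m\{x:T^nx\notin G'\text{ for all }0\le n\le l\}\le C\theta^l.
\end{equation}
Fix $\Lambda\ge\max\{2,\|A\|\}$ such that there are at most $\Lambda^k$ cylinders of each order $k$.

Let $M\ge1$. The set of $y\in X_i$ with $h(y)<cJ^{-M}$ has positive measure. For almost every such $y$, the identities $L^kh=h$ show that no preimage of $y$ of order at most $M$ lies in $G$. Choose such a $y$ in the support of $\mu_i$ and off the boundaries of the images of all cylinders. Take a ball $F_M$ about $y$ so small that $0<\mu_i(F_M)\le M^{-2}$ and that, for each $k\le M$, the set $T^{-k}F_M$ is a union of ellipsoids of diameter at most $\Lambda^{-2M}$ centred at the points of $T^{-k}y$.

We claim that the sets $E=T^{-k}F_M$, with $k\le M$, satisfy $(\mathbf B^*)$ uniformly in $k$ and $M$. If $\epsilon\le\Lambda^{-2k}$, then $m((\partial E)(\epsilon))\le C\Lambda^k\epsilon\le C\epsilon^{1/2}$. Otherwise choose $l<k$ with $\Lambda^{-2l-2}<\epsilon\le\Lambda^{-2l}$. Each $z\in(\partial E)(\epsilon)$ is within $2\epsilon$ of some $x\in T^{-k}y$. The points within $2\epsilon$ of the boundary of an $l$-cylinder have measure at most $C\Lambda^l\epsilon\le C\epsilon^{1/2}$. Any other such $z$ satisfies $|T^nz-T^nx|\le2\epsilon^{1/2}$ for $n\le l$. Since $T^nx\notin G$, the point $z$ belongs to the set in \eqref{avoid} once $\epsilon$ is below a fixed constant. That set has measure at most $C\epsilon^{\alpha'}$ for a fixed $\alpha'>0$. This proves the claim.

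For each $M$ choose $\lceil M^{-2}/\mu_i(F_M)\rceil$ blocks of $M$ consecutive times, each ending at a multiple $N$ of $p$, with all the blocks disjoint. On such a block put $E_{N-k}:=T^{-k}F_M$ for $0\le k<M$. Let all other targets be empty. Throughout a block $H_n=T^{-N}F_M$, which has $\mu_i$-measure $\mu_i(F_M)$. So $\sum q_n\ge\sum M^{-1}=\infty$. Counting each block only once gives a sum of at most $2\sum M^{-2}$, so $\mu_i(W)=0$. By Theorem~\ref{main}(i), $W$ is null in $D_i$, and (b) fails. \hfill$\square$

\section{Establishing the sharpness results}

\subsection{Proof of Theorem \ref{sharp}}

Put $\delta:=1/128$ and $b:=65\delta$. Then
\[
A(x,y)=(x/2+by,\ 64x),\qquad A^{-1}(x,y)=\big(2\delta y,\ (x-\delta y)/b\big).
\]
The preimages under $T$ of $(x,y)\in Q$ are the points
\[
\big(2\delta(y+j),\ \{x-\delta y-\delta j\}/b\big),\qquad0\le j\le63,\quad\{x-\delta y-\delta j\}<65\delta,
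\]
where $\{\cdot\}$ is the fractional part. If $q$ is the integer part of $\{x-\delta y\}/\delta$, the last condition says that $q-j$ is congruent modulo $128$ to one of $0,\dots,64$. It holds for $j=\min\{q,63\}$, so $T$ is onto. If $q=0$ it holds only for $j=0$. Thus
\begin{equation}\label{unique}
0\le x-\delta y<\delta\quad\Longrightarrow\quad T^{-1}\{(x,y)\}=\{A^{-1}(x,y)\}.
\end{equation}

\noindent\emph{Mixing and full support.} Let $G\subseteq Q$ be open and non-empty. By the formula for $A^{-1}$, the image under $A$ of an open rectangle with sides $(s/16,s)$ contains an open rectangle with sides $(s/4,4s)$. Its image under $T$ therefore contains one with sides $(s'/16,s')$, where $s'=\min\{2s,1\}$. So some image of $G$ contains a strip $(\beta,\beta')\times(0,1)$ with $\beta'-\beta\ge1/16$.

Given $y'\in(0,1)$, the numbers $x/2$ with $x\in(\beta,\beta')$ and $64x\equiv y'$ modulo $1$ form a progression of step $\delta$. The intervals $(x/2,x/2+b)$ then cover $(\beta/2+\delta,\beta'/2+1/2)$. So the image of the strip contains the strip over this interval. Under iteration the endpoints tend to $2\delta$ and $1$. Hence, for each compact interval $I\subset(2\delta,1)$,
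\begin{equation}\label{strip}
I\times(0,1)\subseteq T^nG\quad\text{for all large }n.
\end{equation}

Suppose that a backward orbit of a point $z$ remains in $\{x<2\delta\}$. No reduction modulo $1$ occurs along it, so $A^{-n}z$ lies in the closed positive quadrant for all $n$. The eigenvalue of $A$ of smaller modulus is negative, and its eigenvector has coordinates of opposite signs. So $z$ must lie on the other eigenline. As $T$ is onto, almost every $z$ therefore has an iterated preimage in $(2\delta,1)\times(0,1)$. By \eqref{strip}, such a $z$ lies in $T^nG$ for all large $n$.

Take for $G$ the ball $G_1$ of \S\ref{transfer}. Since $h_1\ge cJ^{-np}$ almost everywhere on $T^{np}G_1$, we get $h_1>0$ almost everywhere. So $r=1$, the measure $\mu$ is equivalent to $m$, and it is mixing by Lemma~\ref{gap}. By \eqref{strip}, $h_1$ is bounded below on $[1/2,1-\delta]\times(0,1)$. Every point of the triangle
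\[
\Delta:=\{(x,y):0<x<\delta y,\ y<1/2\}
\]
has a preimage in this strip, namely the one with $j=63$. So $h_1$ is bounded below on $\Delta$.

\medskip\noindent\emph{Blocks.} Let $B\subset\Delta$ be a disc lying within distance $100^{-k}\delta$ of the origin. The map $A$ has norm less than $100$, and it sends the open positive quadrant into the part of that quadrant where $x>\delta y$. So \eqref{unique} applies on $A^jB$ for $1\le j\le k$, and $T^{-j}(A^jB)=B$. By the lower bound on $\Delta$, there is $0<\gamma\le1/e$ such that, for every $k\ge1$, we can give $\mu(B)$ any value $\eta\in(0,\gamma^k]$.

A \emph{$(k,\eta)$-block} starting at time $N$ consists of the targets $E_{N+j}:=A^jB$ for $0\le j<k$. Throughout the block, $H_n=T^{-N}B$ and $\mu(E_n)=\eta$.

\medskip\noindent\emph{Part (i).} Put $k_j:=1+\lfloor\log j/\log(1/\gamma)\rfloor$, so that $\gamma^{k_j}\ge\gamma/j$ and $k_j/\omega(j^2)\to\infty$. For $l\ge1$ choose disjoint ranges of integers $[j_l,2j_l)$ on which $k_j/\omega(j^2)\ge2^l$. Put $\eta_j:=\gamma2^{-l}/j_l$ on the $l$-th range and $\eta_j:=\gamma j^{-2}$ elsewhere. Then $\eta_j\le\gamma/j$. Place the $(k_j,\eta_j)$-blocks one after another. Since $\sum\eta_j<\infty$, the set $W$ is null. The $j$-th block ends by time $j^2$, so
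\[
\sum_n\frac{\mu(E_n)}{\omega(n)}\ge\sum_j\frac{k_j\eta_j}{\omega(j^2)}=\infty.
\]

\noindent\emph{Part (ii).} Put $\eta_l:=\gamma^{2^l}$. For $l=1,2,\dots$ in turn, place $\lceil1/(l\eta_l)\rceil$ blocks of type $(2^l,\eta_l)$. Start each block later than twice the end of the previous one, and let the other targets be empty. For a block starting at a large time $N$, the terms of \eqref{series} with $N-\frac12\log N\le n\le N$ sum to at least a constant multiple of $\eta_l$. Since $\sum1/l=\infty$, Theorem~\ref{main}(i) shows that almost every orbit hits infinitely many blocks. Across a block of level $l$ that is hit, $R-\Phi_1$ increases by $2^l(1-\eta_l)$. Up to the end of level $l$ we have $\Theta_1=O(4^l/l)$, and so $\Theta_1\log\Theta_1=O(4^l)$. This proves (ii). \hfill$\square$

\subsection{Proof of Theorem \ref{centre}}

The idea is that reduction modulo $1$ records the sign of a small linear form. We use this to attach to the doubling map a switch, which is turned on only when the orbit passes at one of a sparse set of distances from $0$.

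Let $j_l:=10^l$ for $l\ge1$. Let $\sigma$ be the sum of $4^{-j}$ over all $j\ge0$ that are not of the form $j_l$. Use coordinates $x,y,c,z,b_1,b_2,b_3,\tilde b_1,\tilde b_2,\tilde b_3$, and define the linear forms
\begin{gather*}
e:=y+c,\quad k:=8y-x,\quad s:=4z-x,\quad t:=s-\sigma e,\quad g_j:=b_j-\tilde b_j+e/2,\\
\ell_1:=t-x,\qquad\ell_2:=x-2t,\qquad\ell_3:=\tfrac32e+\tfrac14x+4k-g_1-g_2-2g_3 .
\end{gather*}
The matrix is given by
\[
x'=2x,\quad y'=\frac x4,\quad c'=-\frac x4,\quad z'=\frac z4+\frac{7x}{16},\quad b_j'=\frac{\ell_j}{100},\quad\tilde b_j'=\frac{\ell_j}{100}+\frac e2 .
\]
In the variables $x,y,c,z,(b_j-\tilde b_j),(b_j)$ it is triangular, with eigenvalues $2$, $1/4$ and $0$. The eigenvector for $2$ with $x=1$ has $y=-c=1/8$, $z=1/4$ and $b_j=\tilde b_j=\ell_j/200$, where $(\ell_1,\ell_2,\ell_3)=(-1,1,1/4)$. So the matrix is admissible.

Let $\mu$ be the Ces\`aro limit of $T^n_*m$. It is invariant and comparable to $\sum_i\mu_i$, and its $x$-marginal is Lebesgue measure. By Theorem~\ref{main}(i), it suffices to find $a$ and $\psi$ with $\sum\mu(E_n)=\infty$ and $\mu(W)=0$. Consider a two-sided stationary orbit with law $\mu$, and indicate time by a subscript. Since $|\ell_j|<50$ on $Q$, almost surely
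\[
e_n=1,\qquad k_n=2x_{n-1}-x_n,\qquad s_n=\sum_{j\ge0}4^{-j}k_{n-j},\qquad g_{j,n+1}=\one\{\ell_{j,n}<0\}.
\]
The $k_n$ are independent fair binary digits, and $x_n$ is uniform and independent of $(k_j)_{j\le n}$.

Call $n$ a \emph{trigger} if $t_n<x_n<2t_n$, that is, if $g_{1,n+1}=g_{2,n+1}=1$. At a trigger $t_n>0$. So the sequence $(k_{n-j})_{j\ge0}$ first differs from the base $4$ digits of $\sigma$ at some index $j_l$, and
\[
\tfrac23\,4^{-j_l}\le t_n\le\tfrac43\,4^{-j_l}.
\]
We call $l$ the level of the trigger. A given time is a trigger of level $l$ with probability comparable to $8^{-j_l}$.

By the form of $\ell_3$, we have $g_{3,n+1}=1$ precisely when $k_n=0$ and either $g_{3,n}=1$ or $n-1$ is a trigger. Hence, almost surely, $g_{3,N}=1$ if and only if there is a trigger $n\le N-2$ with $k_{n+1}=\dots=k_{N-1}=0$.

Let $a\in\T^{10}$ have $x=y=c=z=0$, $(b_1,b_2,b_3)=\frac1{100}(-\sigma,2\sigma,-\frac32)$ and $\tilde b_j=b_j+\frac12$. For $l\ge2$ put $\rho_l:=4^{-j_{l-1}-2}$.

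Let $n$ be a trigger of level $l$ and let $3\le v\le j_l$. Then $x_{n+v}=2^vx_n$ and $s_{n+v}=4^{-v}s_n$, and at time $n+v$ the orbit is within $C(4^{-v}+2^v4^{-j_l})$ of $a$. For large $l$ it is therefore in $B(a,\rho_l)$ whenever $j_l/2\le v\le j_l$. No time with digit $0$ is a trigger, so different values of $v$ give disjoint ways of being in this ball at a given time. Thus
\begin{equation}\label{lower}
\mu(B(a,\rho_l))\ge C^{-1}j_l\,8^{-j_l}.
\end{equation}

Conversely, suppose that the orbit is in $B(a,\rho_l)$ at time $N$. The coordinate $y$ gives $x_{N-1}\le4\rho_l$. The coordinate $\tilde b_3$ gives $\ell_{3,N-1}<-1$, which forces $g_{3,N-1}=1$ and $k_{N-1}=0$. So there is a trigger $n<N$ with $2^{N-1-n}x_n=x_{N-1}\le4\rho_l$. Its level $l'$ is therefore at least $l$, and $N-n\le2j_{l'}$.

For $l=2,3,\dots$ in turn, let $\psi$ equal $\rho_l$ for $N_l:=\lceil8^{j_l}/j_l\rceil$ consecutive times. By \eqref{lower}, $\sum\mu(E_n)=\infty$. On the other hand, the probability of a hit during the $l$-th stretch is at most
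\[
C\sum_{l'\ge l}(N_l+2j_{l'})\,8^{-j_{l'}}\le C/j_l .
\]
This is summable, so $\mu(W)=0$. \hfill$\square$

\subsection{Several components with arbitrary eigenvalues}\label{several}

Let $\epsilon:=1/100$ and
\[
T=\begin{pmatrix}-\epsilon&-\epsilon&0\\2\epsilon&-4\epsilon&\epsilon\\t_1&t_2&t_3\end{pmatrix}.
\]
The cofactors of the last row of $\lambda I-T$ are polynomials in $\lambda$ of exact degrees $0$, $1$ and $2$. So $t_1,t_2,t_3$ can be chosen to give any monic real cubic as characteristic polynomial. Whatever the choice, each of the boxes
\[
(0.9,1)\times(0,0.1)\times[0,1),\qquad(0.9,1)\times(0.9,1)\times[0,1)
\]
is mapped into itself. Taking the first box as a constant target gives $0<m(W)<1$. Hence no lower bound on the moduli of the eigenvalues forces $r=1$.

\section{Final comments}

Theorem~\ref{main} answers (Q1) for admissible matrices and targets with property $(\mathbf R)$. Two questions about when the windows in \eqref{series} can be dropped remain open.

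\medskip\noindent\emph{Problem 1.} The matrix of Theorem~\ref{centre} is singular. Does the zero-one law of Theorem~\ref{balls} hold at every centre when $T$ is expanding? By Theorem~\ref{expanding} it does when condition (a) holds.

\medskip\noindent\emph{Problem 2.} The matrix of Theorem~\ref{sharp} depends on exact relations between its entries. Does condition (a) of Theorem~\ref{expanding} hold for Lebesgue almost every expanding matrix?

\end{document}
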